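# REAL ZEROS OF RANDOM POLYNOMIALS WITH STATIONARY COEFFICIENTS

Claude

*Autonomous unpublished manuscript*

We prove Kac's law for algebraic polynomials whose coefficients are dependent and not Gaussian. The number of real zeros, divided by $\log n$, tends to $2/\pi$ in probability for every nonzero stationary ergodic sequence of square integrable martingale differences, and more generally under Hannan's condition. For linear processes with such innovations, long range dependence included, mild rate conditions give an asymptotic formula in $\mathbb L_1$ that involves only the covariances. One ingredient is a bound $O(\log^2n)$ for the mean number of real zeros which requires no weak dependence at all.

**1. Introduction.** Let $(X_k)_{k\in\mathbb Z}$ be a stationary sequence of real random variables, and let $N_n$ be the number of real zeros, counted with multiplicity, of

$$P_n(x)=\sum_{k=0}^nX_kx^k.$$

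We put $N_n=0$ if $P_n\equiv0$. For independent centered coefficients, the law $EN_n\sim(2/\pi)\log n$ is due to Kac [11] in the Gaussian case, to Erdős and Offord [6] for random signs, and to Ibragimov and Maslova [10] in the domain of attraction of the normal law.

For dependent coefficients, the asymptotic results we know of concern Gaussian sequences. Sambandham [17], Shenker [18] and Matayoshi [13] obtained Kac's law for such sequences, the last author whenever the spectral density is continuous and positive. Mukeru [15] found a smaller constant for fractional Gaussian noise. The first universality theorem for dependent non-Gaussian coefficients, due to Angst, Nguyen and Poly [1], concerns trigonometric polynomials and averages over a random point of the circle. Such averaging is not available for $P_n$, whose real zeros accumulate at the two points $\pm1$. To our knowledge the algebraic problem has remained open, even for Markov or $m$-dependent signs. It is the subject of this paper.

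Our starting point is an idea of Peligrad and Utev [16]. They noticed that the weights representing a partial sum of a linear process are almost invariant under the shift as soon as their norm diverges, whatever the filter. Blocking and martingale approximation then yield the central limit theorem. The weights representing $P_n(x)$ near $\pm1$ have the same property. We use it to find the local law of the zeros, and again to prove the small ball estimates that control their total number.

Let $T$ be an invertible ergodic measure preserving transformation and $\mathcal F_k=T^{-k}\mathcal F_0$ an increasing filtration. Let $\xi_0\in\mathbb L_2$ be $\mathcal F_0$-measurable, and put $\xi_k=\xi_0\circ T^k$ and $W_i=E(\xi_i|\mathcal F_0)-E(\xi_i|\mathcal F_{-1})$. Hannan's condition [9] is

$$E(\xi_0|\mathcal F_{-\infty})=0,\qquad \sum_{i\ge0}\|W_i\|_2<\infty.\tag{1}$$

It gives $\xi_k=\sum_{i\ge0}W_i\circ T^{k-i}$ and a continuous spectral density $f$. With $D_\pm=\sum_{i\ge0}(\pm1)^iW_i$, we also assume

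$$\sigma_+^2:=ED_+^2=2\pi f(0)>0,\qquad \sigma_-^2:=ED_-^2=2\pi f(\pi)>0.\tag{2}$$

THEOREM 1. *Let $X_k=\xi_k$ and assume (1) and (2). Then*

$$\frac{N_n}{\log n}\to\frac2\pi\qquad\text{in probability}.$$

*In particular, this holds for every stationary ergodic sequence of martingale differences with $0<E\xi_0^2<\infty$.*

Next consider the linear process

$$X_k=\sum_{i\in\mathbb Z}a_{k-i}\xi_i,\qquad 0<\sum_ia_i^2<\infty,$$

and let $g$ be its spectral density. Define

$$h(x)=\sum_{k\in\mathbb Z}E(X_0X_k)x^{|k|},\qquad \varphi(u)=\tfrac12\log h(\tanh u),$$

$$I_n=\frac2\pi\int_{-\frac12\log n}^{\frac12\log n}\sqrt{1-\varphi'(u)^2}\,du.$$

The function $h$ is the Poisson integral of $g$, and we shall see that $|\varphi'|\le1$. Finally, put $Y_\pm=E(D_\pm^2|\mathcal F_{-1})-\sigma_\pm^2$ and

$$\omega(p)=\sum_{i>p}\|W_i\|_2+\sum_\pm\bigg(E\bigg|\frac1p\sum_{k=0}^{p-1}Y_\pm\circ T^k\bigg|+E[D_\pm^2;|D_\pm|>p]\bigg).$$

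Under (1), $\omega(p)\to0$ by the ergodic theorem.

THEOREM 2. *Assume (1), (2) and*

$$\omega(p)=O((\log p)^{-42}).\tag{3}$$

*Suppose that, for some $\gamma>0$, both signs and all large $n$,*

$$\operatorname{Var}\bigg(\sum_{k=1}^n(\pm1)^kX_k\bigg)\ge n^\gamma,\tag{4}$$

*and that*

$$P\Big(\max_{0\le k<u}|X_k|\le e^{-u}\Big)=O(u^{-3})\qquad\text{as }u\to\infty.\tag{5}$$

*Then $E|N_n-I_n|=o(\log n)$.*

No regularity of the filter is required. The quantity $I_n$ depends only on the covariances and never exceeds $(2/\pi)\log n$. The following consequence extends the leading order asymptotics of [13, 15] beyond the Gaussian case.

COROLLARY 3. *Assume (1), (2), (3) and (5). Suppose that $g(\theta)$ and $g(\pi-\theta)$ vary regularly as $\theta\downarrow0$, with indices $-2d_+$ and $-2d_-$, where $|d_\pm|<1/2$. Then*

$$\frac{N_n}{\log n}\to\frac{\sqrt{1-4d_+^2}+\sqrt{1-4d_-^2}}{\pi}\qquad\text{in }\mathbb L_1.$$

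We have not optimized the exponents in (3) and (5). For independent coefficients, (3) asks for a logarithmic moment that [10] does not need. Under dependence, however, some assumption beyond those of Theorem 1 is necessary for the mean.

PROPOSITION 4. *For any sequence $\psi_n\to0$ there are bounded, nowhere vanishing, stationary ergodic martingale differences $(X_k)$ such that $P(N_n=n)\ge\psi_n$ for all large $n$.*

Rare events of this kind are controlled by the next result. Bounds of order $\log^2n$ go back to Littlewood and Offord [12] for independent coefficients, and Söze [19] proved a bound of order $\log n$ for the nonzero roots in the exchangeable case. Here only stationarity is used.

PROPOSITION 5. *Let $(X_k)$ be any stationary sequence satisfying $E|X_0|<\infty$ and (5). Then $EN_n\le C\log^2n$ for $n\ge2$. In particular, this holds for every stationary sequence of signs.*

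Section 2 contains the main proofs. Section 3 verifies the hypotheses for several classes of processes and proves Proposition 4. The martingale estimates are in the Appendix.

**2. Proofs.** The constants $c,C>0$ may depend on the process and may change from line to line. For $\kappa,\tau\in\{-1,1\}$ put

$$F(z)=\sum_{k=0}^n\kappa^kX_{\tau k}z^k,\qquad G(z)=\sum_{k=0}^\infty\kappa^kX_{\tau k}z^k\quad(|z|<1).$$

By stationarity, each of $P_n(\pm z)$ and $z^nP_n(\pm1/z)$ has, up to sign, the law of one of the four polynomials $F$. It therefore suffices to count the zeros of $F$ in $[0,1]$, and we fix $\kappa$ and $\tau$ from now on. Zero counts are taken to be $0$ when $F\equiv0$.

PROOF OF PROPOSITION 5. For real $m\ge1$ let $B_m=\{z:|z-1+1/m|\le1/(8m)\}$. Let $Z(m)$ be the number of zeros of $F$ in $B_m$ if $m<n$, and in $\{|z-1|\le2/n\}$ if $m=n$. We prove that

$$P\big(Z(m)\ge t(1+\log m)\big)\le Ct^{-6/5},\qquad t>0,\ 1\le m\le n.\tag{6}$$

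Since $O(\log n)$ of these discs cover $[0,1]$, the proposition follows.

*Step 1: many zeros make $G$ small.* Let $20\le r\le n$ be an integer and put $\mu=\min(m,20n/r)$. On $\{Z(m)\ge r\}$, divide $F$ by $r$ of its linear factors and apply the maximum principle.

If $r<20n/m$, use the circle $|z-1+1/m|=1/(2m)$. This gives

$$\sup_{B_\mu}|F|\le(2/3)^r\sum_{k=0}^n|X_{\tau k}|\Big(1-\frac1{2m}\Big)^k.$$

If $r\ge20n/m$, the zeros and $B_\mu$ lie within $2/\mu$ of $1$. The circle $|z-1|=20/\mu=r/n$ then gives

$$\sup_{B_\mu}|F|\le(2e/9)^r\sum_{k=0}^n|X_{\tau k}|,$$

and here $n\le rm/20$. In both cases $E\sup_{B_\mu}|G-F|\le C\mu e^{-n/(2\mu)}\le Cme^{-r/40}$. Hence $E[\sup_{B_\mu}|G|;Z(m)\ge r]\le Cme^{-r/40}$, and

$$P(Z(m)\ge r)\le P\Big(\sup_{B_\mu}|G|\le e^{-r/80}\Big)+Cme^{-r/80}.$$

As $Z(m)\le n$, it remains to show that for all $\mu\ge1$ and all large $t$,

$$P\Big(\sup_{B_\mu}|G|\le e^{-t(1+\log\mu)}\Big)\le Ct^{-6/5}.\tag{7}$$

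*Step 2: two shifts of $G$ cannot both be small.* Let $G_k(z)=\sum_{i\ge0}\kappa^iX_{\tau(k+i)}z^i$. Put $u=\lfloor t^{2/5}\rfloor$ and $l=\lfloor c_1t^{8/5}\rfloor$, with $c_1$ to be chosen. Call $k$ *exceptional* if

$$\sup_{B_\mu}|G_k|\le e^{-t(1+\log\mu)},\qquad\max_{0\le i<u}|X_{\tau(k+i)}|>e^{-u},\qquad\sum_{0\le i<l}|X_{\tau(k+i)}|\le e^u.$$

Suppose that $k$ and $k+q$ are exceptional, where $u\le q\le l$. Then

$$A(z)=G_k(z)-(\kappa z)^qG_{k+q}(z)=\sum_{0\le i<q}\kappa^iX_{\tau(k+i)}z^i$$

satisfies $|A|\le2e^{-t(1+\log\mu)}$ on $B_\mu$. We show that this is impossible by an argument modeled on Borwein, Erdélyi and Kós [4].

Let $s=t/(10l)$, which is at most $1/8$ for large $t$. We claim that $|A|\le e^{-t/2}$ on the disc $B'$ of radius $s$ concentric with $B_\mu$. This is clear if $s\le1/(8\mu)$. Otherwise apply the three circles theorem with radii $1/(8\mu)$, $s$ and $es$. On the largest circle $|A|\le e^u(1+es)^l\le e^{u+et/10}$, and the smallest circle has weight $1/\log(8es\mu)\ge1/(1+\log\mu)$. Thus, on $B'$,

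$$\log|A|\le-t+\log2+u+et/10\le-t/2.$$

On the unit disc $|A|\le e^u$. Seen from any point of $\{|z|\le1/2\}$, the disc $B'$ has harmonic measure at least $cs$ in the unit disc, with $c$ absolute. Consequently

$$\max_{|z|\le1/2}\log|A(z)|\le u-cst/2\le u-\frac{cu}{20c_1}.$$

Cauchy's inequality and the second condition on $k$ show that the left side is at least $-2u$. This is a contradiction if $c_1$ is small.

It follows that at most $u$ of any $l$ consecutive integers are exceptional. By stationarity, $0$ is exceptional with probability at most $u/l$. The probability in (7) is therefore at most

$$u/l+Cu^{-3}+le^{-u}E|X_0|\le Ct^{-6/5}.\qquad\square$$

We now prepare the part common to Theorems 1 and 2. Assume (1), (2) and (4). Condition (4) is automatic in Theorem 1, since the variances there are asymptotic to $\sigma_\pm^2n$.

Summing the covariances gives, for real $x,y\in(-1,1)$,

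$$EG(x)G(y)=\frac{h(\kappa x)+h(\kappa y)}{2(1-xy)}.$$

Hence

$$\operatorname{Corr}\big(G(\tanh u),G(\tanh v)\big)=\frac{\cosh(\varphi(\kappa u)-\varphi(\kappa v))}{\cosh(u-v)}.\tag{8}$$

In particular $|\varphi'|\le1$. Moreover, $h$ extends analytically to the unit disc with positive real part. So $\varphi$ is analytic in $|\operatorname{Im}u|<\pi/4$ with bounded imaginary part, and $\varphi''$ is bounded on $\mathbb R$. We record the consequence that, as $u\to+\infty$ or $u\to-\infty$,

$$\varphi(u+v)-\varphi(u)\to\alpha v\ \text{ for all }v\quad\Longrightarrow\quad\varphi'(u)\to\alpha.\tag{9}$$

For integers $j\ge1$ put

$$m_j=e^{2j},\quad x_j=\tanh j,\quad v_j=\|G(x_j)\|_2,\quad\Phi_j(w)=\frac{F(\tanh(j+w))}{v_j}\quad(|w|\le3/4).$$

Let $\nu_j$ be the number of zeros of $\Phi_j$ in $[-1/2,1/2)$, and let

$$\lambda_j=\frac1\pi\int_{j-1/2}^{j+1/2}\sqrt{1-\varphi'(\kappa u)^2}\,du,\qquad J(n,R)=\{j:R\le m_j\le n/R\}.$$

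Here $R$ is large, and we often write $J$ for $J(n,R)$. Summed over the four choices of $(\kappa,\tau)$, the quantity $\sum_{j\in J}\lambda_j$ equals $I_n+O(\log R)$.

For $z=\tanh(j+w)$ with $|w|\le3/4$, we have $1-|z|\asymp|1-z|\asymp1/m_j$. Hence $|1-ze^{\mathrm i\theta}|\asymp1/m_j+|\theta|$ on $[-\pi,\pi]$. The spectral representation of $(\kappa^kX_k)$ and stationarity now give

$$\|G(z)\|_2\asymp v_j,\qquad\|G(z)-F(z)\|_2=|z|^{n+1}\|G(z)\|_2\le Ce^{-cn/m_j}v_j.\tag{10}$$

Since $|\sum_{k=1}^me^{\mathrm ik\theta}|\le C/(1/m+|\theta|)$, condition (4) also gives $v_j^2\ge cm_j^\gamma$.

By (10) and subharmonicity, $E\sup_{|w|\le2/3}|\Phi_j(w)|^2\le C$. Jensen's formula, with $\log(4/3)>1/4$, then shows that for every event $\mathcal E$,

$$P(\mathcal E,\nu_j>t)\le Ce^{-t/4}+P(\mathcal E,|\Phi_j(0)|\le e^{-t/8}).\tag{11}$$

Next comes the almost invariance of the weights. Put $\tilde a_i=\kappa^ia_i$. For $0\le x<1$,

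$$F(x)=\sum_{i\in\mathbb Z}\kappa^ib_i(x)\xi_i,\qquad b_i(x)=\sum_{k=0}^n\tilde a_{\tau k-i}x^k.$$

Write $\|\cdot\|$ for the $\ell^2$ norm and $\nabla b=(b_{i+1}-b_i)_i$. We have $b_{i+\tau}-xb_i=\tilde a_{-\tau-i}-x^{n+1}\tilde a_{\tau n-i}$ and $(1-x)\|b(x)\|\le\|a\|$. Therefore

$$\|\nabla b(x)\|\le3\|a\|.\tag{12}$$

Since $f$ is bounded, $\|b(x)\|\to\infty$ whenever $\|F(x)\|_2\to\infty$. In that case Lemma A.3(ii) shows that $\|F(x)\|_2\sim\sigma_\kappa\|b(x)\|$ and that $F(x)/\|F(x)\|_2$ is asymptotically standard normal.

LEMMA 6. *Assume (1), (2) and (4), and fix a large $R$.*

(i) *For every $K\ge1$, with $C$ independent of $K$ and $R$,*

$$\limsup_{n\to\infty}\frac1{\log n}E\bigg|\sum_{j\in J}(\nu_j\wedge K-\lambda_j)\bigg|\le Ce^{-K/8}.$$

(ii) *The number $N_n'$ of zeros of $F$ in $[0,1]$ not counted in $\sum_{j\in J}\nu_j$ is bounded in probability.*

PROOF. (i) We pass through a local Gaussian limit, as is done in other settings in [1, 14]. Consider any sequence of triples $(n,i,j)$ along which $m_i$, $m_j$, $n/m_i$ and $n/m_j$ tend to infinity. By (10), the pairs $(\Phi_i,\Phi_j)$ are tight as analytic functions on $|w|<3/4$. Pass to a subsequence along which their laws converge and their covariance functions converge locally uniformly.

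A linear combination of their values at real points has bounded weights whose gradient tends to zero, by (12). Lemma A.3(ii) shows that the limit is centered Gaussian on the real interval. By (10), its covariances are the limits of those obtained with $G$ in place of $F$, and its variances are bounded below.

By Bulinskaya's lemma ([2], Proposition 1.20), the limit of $\Phi_j$ almost surely has only simple zeros in $[-1/2,1/2]$, and none at the endpoints. Thus $\nu_j$ converges in law to its number of zeros $\nu$. If $\mathcal K$ is its covariance, the Kac–Rice formula [2, 5] reads

$$E\nu=\frac1\pi\int_{-1/2}^{1/2}\big(\partial_w\partial_{w'}\log\mathcal K(w,w')|_{w'=w}\big)^{1/2}dw.$$

The derivatives of the covariances converge, so (8) gives $E\nu=\lim\lambda_j$. The argument for (11) also gives $P(\nu>t)\le Ce^{-t/8}$. Hence, given $K$ and $\varepsilon>0$, there is $R'\ge R$ such that

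$$-Ce^{-K/8}-\varepsilon\le E(\nu_j\wedge K)-\lambda_j\le\varepsilon\qquad\text{for all }n\text{ and }j\in J(n,R').\tag{13}$$

Call $k$ *active* if $\lambda_k\ge\varepsilon$. For active $k$,

$$\int_{k-1/2}^{k+1/2}(1-|\varphi'(\kappa u)|)\,du\ge\frac12\int_{k-1/2}^{k+1/2}(1-\varphi'(\kappa u)^2)\,du\ge\frac{(\pi\lambda_k)^2}2\ge\varepsilon^2.$$

If at least $q$ active indices lie strictly between $i$ and $j$, then (8) is at most $2e^{-q\varepsilon^2}$ for $|u-i|\le1/2$ and $|v-j|\le1/2$. Along sequences with $q\to\infty$, the two Gaussian limits are therefore independent. Enlarging $R'$, we find $q$ such that

$$|\operatorname{Cov}(\nu_i\wedge K,\nu_j\wedge K)|\le\varepsilon^2$$

for all pairs in $J(n,R')$ separated in this way. Only $O(q\log n)$ pairs of active indices are not so separated. Thus the sum of $\nu_j\wedge K$ over active $j\in J(n,R')$ has variance at most $\varepsilon^2\log^2n+O(K^2q\log n)$.

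By (13), an inactive index in $J(n,R')$ satisfies $E|\nu_j\wedge K-\lambda_j|\le3\varepsilon$. The set $J(n,R)\setminus J(n,R')$ has bounded size. These bounds and (13) prove (i) on letting $\varepsilon\to0$.

(ii) The zeros in question lie in $[0,1-c_R]\cup[1-C_R/n,1]$. Almost surely $F\to G$ locally uniformly, and $G\not\equiv0$ by ergodicity. This takes care of the first interval.

For the second, let $x_*=1-1/n$. Then $\|F(x_*)\|_2\ge(1-1/e)\|G(x_*)\|_2\to\infty$, so $F(x_*)/\|F(x_*)\|_2$ is asymptotically standard normal. For fixed $A$ and $|z-1|\le A/n$,

$$\bigg|\sum_{k=0}^nz^ke^{\mathrm ik\theta}\bigg|\le\frac{C_A}{1/n+|\theta|},$$

whence $\|F(z)\|_2\le C_A'\|F(x_*)\|_2$. Jensen's formula centered at $x_*$ completes the proof. $\square$

PROOF OF THEOREM 2. Fix a large $R$ and let $j\in J$. Apply Lemma A.3(i) to $b(x_j)/\|b(x_j)\|$ with $p=\lfloor m_j^{\gamma/8}\rfloor$. By (12), the gradient of these weights has norm at most $Cm_j^{-\gamma/2}$. So, by (3), the bound in that lemma is $O(j^{-42})$.

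For $j^{-7}\le\eta\le1/4$, Lemma A.1 and Markov's inequality give

$$P\big(|F(x_j)|\le\eta\sigma_\kappa\|b(x_j)\|\big)\le C\eta+Cj^{-42}\eta^{-5}\le C\eta.$$

Since $\|b(x_j)\|\asymp v_j$, it follows that $P(|\Phi_j(0)|\le\eta)\le C(\eta+j^{-7})$ for all $\eta>0$.

The interval in which $\nu_j$ counts the zeros of $F$ is covered by boundedly many discs $B_m$ with $m\asymp m_j$. Thus (11) and (6) yield

$$P(\nu_j>t)\le C\min\{e^{-t/8}+j^{-7},\,(j/t)^{6/5}\}.$$

Integrating over $t>K$, we obtain

$$E(\nu_j-K)^+\le Ce^{-K/8}+Cj^{-1/6}.$$

The sum over $j\in J$ is at most $Ce^{-K/8}\log n+o(\log n)$. Together with Lemma 6(i), and letting $K\to\infty$, this gives

$$E\bigg|\sum_{j\in J}(\nu_j-\lambda_j)\bigg|=o(\log n).$$

The zeros counted by $N_n'$ lie in a number of the discs of (6) that is bounded in terms of $R$. Hence $N_n'/\log n$ is bounded in $\mathbb L_{7/6}$. It tends to zero in probability by Lemma 6(ii), and so in $\mathbb L_1$. Adding the four contributions proves the theorem. $\square$

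PROOF OF COROLLARY 3. The variance in (4) with the plus sign is at least $cn^2\int_0^{1/n}g(\theta)\,d\theta$, and similarly at $\pi$ for the minus sign. So (4) holds.

In the Poisson integral defining $h(x)$, substitute $\theta=(1-x)y$. Potter's bounds and dominated convergence give

$$h(x)\sim g(1-x)\int_{\mathbb R}\frac{2|y|^{-2d_+}}{1+y^2}\,dy\qquad\text{as }x\uparrow1.$$

Since $1-\tanh u\sim2e^{-2u}$, (9) gives $\varphi'(u)\to2d_+$ as $u\to+\infty$. Likewise $\varphi'(u)\to-2d_-$ as $u\to-\infty$. Theorem 2 now applies and gives the stated limit. $\square$

PROOF OF THEOREM 1. Here $h(x)\to\sigma_\pm^2$ as $x\to\pm1$. Thus $v_j\asymp\sqrt{m_j}$ and, by (9), $I_n\sim(2/\pi)\log n$. Since no rate is assumed, the small ball estimate will be proved on an event of large probability, the same for all $j$.

Normalize so that $\sigma_\kappa=1$, and replace $W_i$ by $\kappa^iW_i$. Put

$$D=\sum_iW_i,\quad H=\sum_i|W_i|,\quad\widetilde H=H^2+E(H^2|\mathcal F_{-1}),\quad A=1+E\widetilde H.$$

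We shall fix a small $\rho=B^{-1/2}$, with $B$ an integer, then a small $\varepsilon>0$, and then take $R$ large.

*Step 1: one block.* For $0<\delta<1$, call $D'=\sum_i\alpha_iW_i$ *admissible* if $0\le\alpha_i\le1$ for all $i$ and $\alpha_i\ge1-\delta$ for $i\le1/\delta$. Such a variable satisfies

$$|D'|\le H,\qquad|D'-D|\le H_\delta:=\delta H+\sum_{i>1/\delta}|W_i|.$$

By ergodicity, the coboundaries of bounded functions are dense among the centered elements of $\mathbb L_1$. So we can choose a bounded $U$ and $\delta>0$ such that

$$\Gamma=|E(D^2|\mathcal F_{-1})-1-U+U\circ T|+E\big(2HH_\delta+H^2\mathbf 1_{\{H>1/\delta\}}\big|\mathcal F_{-1}\big)$$

has mean less than $\varepsilon$.

Consider a block of martingale differences $\pm w_kD_k'\circ T^{\tau k}$, where $k$ runs over an interval $I$, each $D_k'$ is admissible, and $(w_k)$ is monotone with $0<w_k\le w$. Let $s^2=\sum_{k\in I}w_k^2$. Define $V$, $\Lambda$ and $Q$ as in the Appendix for these differences divided by $s$. Summation by parts bounds the contribution of $U-U\circ T$ to $V$ by $C\|U\|_\infty(w/s)^2$. The part of $\Lambda$ where $|D_k'|\le1/\delta$ is at most $\delta^{-3}w/s$. Therefore

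$$|V-1|+\Lambda\le C_\varepsilon\frac ws+\frac{w^2}{s^2}\sum_{k\in I}\Gamma\circ T^{\tau k},\qquad Q\le\frac1{s^2}\sum_{k\in I}w_k^2\,\widetilde H\circ T^{\tau k}.\tag{14}$$

The bound on $Q$ holds for any $s>0$ and uses only $|D_k'|\le H$.

Let $\mathcal E_R$ be the event that, for every integer $N\ge\sqrt R$,

$$\sum_{0\le k<N}\Gamma\circ T^{\tau k}\le\varepsilon N\qquad\text{and}\qquad\sum_{0\le k<N}\widetilde H\circ T^{\tau k}\le AN.$$

By the ergodic theorem, $P(\mathcal E_R)\to1$ as $R\to\infty$.

*Step 2: many blocks.* Let $j\in J$ and write $x=x_j=e^{-1/m}$, so that $m\asymp m_j$. Put $t_j=\min(\log m_j,n/m_j)$. Let $L$ be an integer with $1\le L\le c\,t_j$, where $c$ is small in terms of $\rho$. We apply Lemma A.2 to the martingale $E(F(x)|\mathcal F_k)$, whose final value is $F(x)$.

Suppose first that $\tau=1$. The increment at time $k\in[0,n]$ is

$$\pm x^k\Big(\sum_{i\le n-k}x^iW_i\Big)\circ T^k.$$

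Let $\ell=\lceil m\log(1/\rho)\rceil$. Take the blocks $[(t-1)\ell,t\ell)$ for $t\le L$, followed by $[L\ell,n]$. For $t\le L+1$ put $s_t^2=\sum_{(t-1)\ell\le k<t\ell}x^{2k}$. Then $\rho/2\le s_{t+1}/s_t\le\rho$, and $w^2/s_t^2\le4/m$ in each block.

We have $L\ell\le n/2$ and, for large $R$, $m\ge\delta^{-2}$. So the first $L$ blocks involve only admissible variables. On $\mathcal E_R$, (14) gives

$$\sum_{t\le L}(|V_t-1|+\Lambda_t)\le L\big(C_\varepsilon m^{-1/2}+8\varepsilon\log(1/\rho)\big)$$

and

$$\sum_{t\le L+1}Q_t\le\frac{4A\ell}m\Big(L+\sum_{i\ge0}\rho^{2i}(L+i+1)\Big)\le C'AL\log(1/\rho),$$

with $C'$ absolute.

Suppose now that $\tau=-1$. The increment at time $-k$, for $0\le k\le n$, is

$$\pm\Big(\sum_{i\le k}x^{k-i}W_i\Big)\circ T^{-k}.$$

The variable in parentheses is admissible when $1/\delta\le k\le\delta m$. Define $q$ by $B^q\le\delta m<B^{q+1}$. Take the blocks $B^{q-t}\le k<B^{q-t+1}$ for $t\le L$, followed by $0\le k<B^{q-L}$. They are in increasing order of time. Put $s_t^2=(B-1)B^{q-t}$, so that $s_{t+1}=\rho s_t$.

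For small $c$ and large $R$ we have $B^{q-L}\ge m^{2/3}\ge\max(\sqrt R,1/\delta)$. On $\mathcal E_R$, (14) with $w_k=1$ gives

$$|V_t-1|+\Lambda_t\le C_\varepsilon m^{-1/3}+2\varepsilon\quad(t\le L),\qquad Q_t\le2A\quad(t\le L+1).$$

Choose $\rho\le\rho_0$ so that $\max(C',4)A\log(1/\rho)\le\rho^{-1/2}$. Then choose $\varepsilon$ so that $8\varepsilon\log(1/\rho)\le\beta/2$, where $\rho_0$ and $\beta$ come from Lemma A.2. For large $R$, in both cases, $\mathcal E_R$ is contained in the event of that lemma, and $s_{L+1}\ge c(\rho/2)^L\sqrt m$. Hence

$$P\big(\mathcal E_R,|\Phi_j(0)|\le c(\rho/2)^L\big)\le2e^{-L}.$$

By (11), with constants independent of $R$,

$$P(\mathcal E_R,\nu_j>t)\le Ce^{-ct},\qquad0\le t\le t_j,\ j\in J.\tag{15}$$

*Step 3: conclusion.* From (15),

$$P(\mathcal E_R,\ \nu_j>t_j\text{ for some }j\in J)\le C\sum_{j\in J}\big(m_j^{-c}+e^{-cn/m_j}\big)\le CR^{-c}$$

and

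$$E\bigg[\sum_{j\in J}(\nu_j\wedge t_j-K)^+;\mathcal E_R\bigg]\le Ce^{-cK}\log n.$$

Let $N_F$ be the number of zeros of $F$ in $[0,1]$, or in $(0,1)$. Combine the last two bounds with Lemma 6, and let $n\to\infty$ and then $K\to\infty$. For every $\eta>0$ we obtain

$$\limsup_{n\to\infty}P\bigg(\Big|\frac{N_F}{\log n}-\frac1{2\pi}\Big|>\eta\bigg)\le1-P(\mathcal E_R)+CR^{-c}.$$

Letting $R\to\infty$ and adding the four contributions proves the theorem. $\square$

**3. Examples.**

*Independent innovations.* Even this case appears to be new for non-Gaussian innovations and a general filter.

COROLLARY 7. *Let $(\xi_i)$ be i.i.d., centered and nondegenerate, with $E[\xi_0^2\log^{42}(2+|\xi_0|)]<\infty$. Suppose that $a_i=0$ for $i<0$, or that $\xi_0$ has a bounded density. If (4) holds, then $E|N_n-I_n|=o(\log n)$.*

PROOF. Here $D_\pm=W_0=\xi_0$ and $Y_\pm=0$, so (1), (2) and (3) hold. If $\xi_0$ has a bounded density, so does $X_0$, and (5) follows.

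For a one-sided filter let $a_{i_0}$ be the first nonzero coefficient. Choose $\eta>0$ with $\sup_yP(|a_{i_0}\xi_0-y|\le\eta)\le1-\eta$. Successive conditioning gives $P(\max_{0\le k<u}|X_k|\le\eta)\le(1-\eta)^u$, which implies (5). $\square$

For instance, take the fractional filter $\sum_ia_iz^i=(1-z)^{-d}$ with $|d|<1/2$, driven by random signs. Then

$$EN_n\sim\frac{1+\sqrt{1-4d^2}}\pi\log n.$$

*Markov chains.* Let $(\zeta_k)$ be a stationary, irreducible, aperiodic chain on a finite set. Let $X_k=\xi_k=\chi(\zeta_k)$, where $\chi$ is centered and nowhere zero. The $W_i$ are uniformly exponentially small and $Y_\pm$ is a function of $\zeta_{-1}$. Hence $\omega(p)=O(p^{-1/2})$, and (5) is trivial. If $f(0)f(\pi)>0$, Corollary 3 gives $N_n/\log n\to2/\pi$ in $\mathbb L_1$.

*Functions of independent variables.* Let $(\varepsilon_k)$ be i.i.d., with its natural filtration, and let $\xi_k=\chi(\ldots,\varepsilon_{k-1},\varepsilon_k)$ be centered. Write $\xi_k^{[q]}=E(\xi_k|\varepsilon_{k-q},\ldots,\varepsilon_k)$.

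COROLLARY 8. *Suppose that for some $\alpha\in(0,1]$,*

$$E|\xi_0|^{2+\alpha}<\infty\qquad\text{and}\qquad\|\xi_0-\xi_0^{[q]}\|_2=O(q^{-1/2-\alpha}).$$

*Then (1) and (3) hold. If $X_k=\xi_k$ also satisfies (2) and (5), then $N_n/\log n\to2/\pi$ in $\mathbb L_1$.*

Condition (5) is automatic if $\xi_0$ is a sign, or if it is a nonzero function of finitely many $\varepsilon_k$.

PROOF. By independence,

$$\sum_{i\ge p}\|W_i\|_2^2=\|E(\xi_p|\mathcal F_0)\|_2^2\le\|\xi_0-\xi_0^{[p-1]}\|_2^2.$$

The Cauchy–Schwarz inequality on dyadic blocks gives $\sum_{i\ge p}\|W_i\|_2=O(p^{-\alpha})$, and (1) follows. Let

$$D'=\sum_{0\le i\le\sqrt q}(\pm1)^i\big(E(\xi_i^{[q]}|\mathcal F_0)-E(\xi_i^{[q]}|\mathcal F_{-1})\big).$$

This variable depends only on $\varepsilon_{-q},\ldots,\varepsilon_0$. It satisfies $\|D_\pm-D'\|_2\le Cq^{-\alpha/2}$ and $\|D'\|_{2+\alpha}\le C\sqrt q$. Hence

$$E[D_\pm^2;|D_\pm|>p]\le C(q^{-\alpha}+q^{1+\alpha/2}p^{-\alpha}).$$

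In $\mathbb L_1$, $Y_\pm$ is within $Cq^{-\alpha/2}$ of $E(D'^2|\mathcal F_{-1})-ED'^2$, whose shifts are $q$-dependent. Apply the von Bahr–Esseen inequality [20], with exponent $1+\alpha/2$, on each residue class modulo $q+1$. For $q<p$ we get

$$E\bigg|\frac1p\sum_{k=0}^{p-1}Y_\pm\circ T^k\bigg|\le Cq^{-\alpha/2}+Cq(q/p)^{\alpha/(2+\alpha)}.$$

Taking $q$ to be a small power of $p$ gives $\omega(p)=O(p^{-c})$. The last assertion is Corollary 3 with $d_\pm=0$. $\square$

PROOF OF PROPOSITION 4. Choose positive integers $n_1<n_2<\cdots$ such that $\psi_n\le4^{-i}$ for $n\ge n_i$. Let $L$ equal $2n_{i+1}$ with probability $2^{-i}/n_{i+1}$, for $i\ge1$, and equal $1$ otherwise. Then $EL\le3$.

Consider the stationary renewal process with gaps distributed as $L$, and let $A_k$ be the time elapsed at $k$ since the last renewal. For $n_i\le n<n_{i+1}$ and $i\ge2$, the probability of no renewal in $\{1,\ldots,n\}$ is

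$$\frac{E(L-n)^+}{EL}\ge\frac{2^{-i}}3\ge\psi_n.$$

Let $(\varepsilon_k)$ be i.i.d. symmetric signs independent of $(A_k)$, and put $X_k=\varepsilon_k3^{-A_k^2}$. These are bounded, nowhere vanishing, stationary ergodic martingale differences.

If there is no renewal in $\{1,\ldots,n\}$, then $A_k=A_0+k$ for $0\le k\le n$. On the circle $|z|=3^{2(A_0+k)}$ we then have $|X_iz^i|=3^{-(i-k)^2}|X_kz^k|$ for $0\le i\le n$. Since $2\sum_{i\ge1}3^{-i^2}<1$, Rouché's theorem shows that $P_n$ has exactly $k$ zeros inside this circle. Each of the $n$ annuli between consecutive circles thus contains a single zero, which is real by conjugation. $\square$

## APPENDIX

*Small ball estimates for martingales.* For a finite sequence of square integrable martingale differences $(d_k,\mathcal G_k)$, write

$$V=\sum_kE(d_k^2|\mathcal G_{k-1}),\qquad\Lambda=\sum_kE\big(d_k^2(1\wedge|d_k|)\big|\mathcal G_{k-1}\big),\qquad Q=V+\sum_kd_k^2.$$

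The first lemma is a form of Lindeberg's method. The second iterates it over scales; see [7] for related polynomial bounds under conditions on every increment.

LEMMA A.1. *Let $M_k=M_0+d_1+\cdots+d_k$, $k\le N$, where $M_0$ is $\mathcal G_0$-measurable. There is an absolute constant $C_0$ such that, for $0<\eta\le1/2$,*

$$P\big(|M_N|\le\eta,\ |V-1|\le\eta^2,\ \Lambda\le\eta^5\,\big|\,\mathcal G_0\big)\le C_0\eta.$$

PROOF. Let $V^{(k)}$ and $\Lambda^{(k)}$ be the $k$th terms of $V$ and $\Lambda$. Replace $d_k$ by zero from the first index at which the partial sums of $V$ exceed $1+\eta^2$ or those of $\Lambda$ exceed $\eta^5$. This modification is predictable and changes nothing on the event considered.

For $0<s\le1$ we have $d^2\le s^2+d^2(1\wedge|d|)/s$. Taking $s^2=V^{(k)}/2$ gives $(V^{(k)})^2\le4\Lambda^{(k)}$.

Let $\phi(y,w)=w^{-1/2}e^{-y^2/(2w)}$ and $w_k=1+2\eta^2-\sum_{i\le k}V^{(i)}\ge\eta^2$. We have $\partial_w\phi=\frac12\partial_y^2\phi$, and $|\partial_y^i\phi|\le C\eta^{-5}$ for $i\le4$ and $w\ge\eta^2$. Since $w_k$ is $\mathcal G_{k-1}$-measurable, Taylor's formula in each variable gives

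$$E(\phi(M_k,w_k)|\mathcal G_{k-1})\le\phi(M_{k-1},w_{k-1})+C\eta^{-5}\Lambda^{(k)}.$$

Thus $E(\phi(M_N,w_N)|\mathcal G_0)\le1+C$. On the event considered, $\eta^2\le w_N\le3\eta^2$ and $\phi(M_N,w_N)\ge c/\eta$. Markov's inequality finishes the proof. $\square$

LEMMA A.2. *There are absolute constants $\beta>0$ and $\rho_0\in(0,1/e]$ with the following property. Let $0<\rho\le\rho_0$ and $L\ge1$, and let $s_1,\ldots,s_{L+1}>0$ satisfy $s_{t+1}\le\rho s_t$. Divide the increments of a finite square integrable martingale with final value $M$ into $L+1$ consecutive blocks. Let $V_t,\Lambda_t,Q_t$ correspond to the increments of block $t$ divided by $s_t$, and let*

$$\mathcal E=\bigg\{\sum_{t\le L}(|V_t-1|+\Lambda_t)\le\beta L,\quad\sum_{t\le L+1}Q_t\le\rho^{-1/2}L\bigg\}.$$

*Then $P(\mathcal E,|M|\le s_{L+1})\le2e^{-L}$.*

PROOF. Fix $\eta\le1/2$ with $2(C_0\eta)^{1/4}\le1/e$, and let $\beta=\eta^5/2$. Let $M_t$ be the value at the end of block $t$, and $M_0$ the initial value. Put $\Delta_t=(M_t-M_{t-1})/s_t$ and $S=\sum_{t\le L+1}|\Delta_t|$.

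The inequality $e^{y-y^2/2}\le1+y+y^2/2$ gives, as in [3],

$$E\exp\Big(\sum_t\pm\Delta_t-\frac12\sum_tQ_t\Big)\le1$$

for each choice of signs. Hence, for small $\rho_0$,

$$P(\mathcal E,S>2\rho^{-1/2}L)\le2^{L+1}\exp(-\tfrac32\rho^{-1/2}L)\le e^{-L}.$$

Suppose now that $\mathcal E$ occurs, $S\le2\rho^{-1/2}L$ and $|M|\le s_{L+1}$. Since $|M_t|\le|M|+\sum_{i>t}s_i|\Delta_i|$, for small $\rho_0$ we get

$$\sum_{t\le L}\frac{|M_t|}{s_t}\le2\rho(1+S)\le6\rho^{1/2}L\le\frac{\eta L}4.$$

So at most $L/4$ indices $t\le L$ have $|M_t|>\eta s_t$. At most $L/2$ have $|V_t-1|+\Lambda_t>\eta^5$. Consequently at least $L/4$ of the events

$$\{|M_t|\le\eta s_t,\ |V_t-1|\le\eta^2,\ \Lambda_t\le\eta^5\}$$

occur. By Lemma A.1, each has conditional probability at most $C_0\eta$ given the past before its block. The probability that $L/4$ or more occur is thus at most $2^L(C_0\eta)^{L/4}\le e^{-L}$. $\square$

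*Almost invariant weights.* The last lemma is a quantitative version, under (1), of the argument of Peligrad and Utev [16].

LEMMA A.3. *Assume (1) and (2). For $b\in\ell^2(\mathbb Z)$ let $S(b)=\sum_i\kappa^ib_i\xi_i$.*

(i) *If $\|b\|=1$ and $p\ge1$ is an integer, there is a finite sequence of martingale differences $(d_i)$ such that*

$$\Big\|S(b)/\sigma_\kappa-\sum_id_i\Big\|_2+E|V-1|+E\Lambda\le C\big(\omega(p)+p\|\nabla b\|^{1/2}\big).$$

(ii) *If $\|b^{(n)}\|$ is bounded and $\|\nabla b^{(n)}\|\to0$, then $ES(b^{(n)})^2-\sigma_\kappa^2\|b^{(n)}\|^2\to0$. Along any subsequence on which the variance converges, $S(b^{(n)})$ converges in law to the centered normal distribution with the limiting variance.*

PROOF. (i) Put $\delta=\|\nabla b\|\in(0,2]$ and $d_i=\kappa^ib_iD_\kappa\circ T^i/\sigma_\kappa$ for $i\in\mathbb Z$. Then

$$S(b)-\sigma_\kappa\sum_id_i=\sum_{k\ge0}\kappa^k\sum_i\kappa^i(b_{i+k}-b_i)W_k\circ T^i.$$

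The inner sums have orthogonal terms. The $\mathbb L_2$ norm is therefore at most

$$\sum_k\|W_k\|_2\min(2,k\delta)\le2\omega(p)+Cp\delta.$$

Next, $\sigma_\kappa^2(V-1)=\sum_ib_i^2Y_\kappa\circ T^i$, and $\sum_i|b_{i+k}^2-b_i^2|\le2k\delta$. Replacing $Y_\kappa$ by the average of its first $p$ shifts thus costs at most $2p\delta E|Y_\kappa|$ in $\mathbb L_1$. So $E|V-1|\le C(\omega(p)+p\delta)$.

Finally, $\max_ib_i^2\le\sum_i|b_{i+1}^2-b_i^2|\le2\delta$. Separating $|D_\kappa|\le p$ from $|D_\kappa|>p$ gives $E\Lambda\le C(\omega(p)+p\sqrt\delta)$. Restricting $i$ to a long enough finite interval changes these estimates by an arbitrarily small amount.

(ii) If $\|b^{(n)}\|\to0$, the assertion follows from the boundedness of $f$. Otherwise pass to a subsequence on which $\|b^{(n)}\|$ is bounded below, normalize, and apply (i) with $p\to\infty$ slowly. Then $V\to1$ in probability, and $E\Lambda\to0$ gives the conditional Lindeberg condition. These two conditions imply that $\sum_id_i$ is asymptotically standard normal, by the martingale central limit theorem ([8], Chapter 3). $\square$
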